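\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\sm}{\setminus}

\title{Truthful procurement of vertex covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the multidimensional vertex cover problem. The vertices of a graph are
divided among selfish players with private costs, no player owns both ends of an
edge, and a buyer needs a vertex cover of small total cost. The best known truthful
polynomial-time mechanism, due to Minooei and Swamy (2012), has approximation ratio
$O(r^2\log|V|)$ when each player owns at most $r$ vertices, and no constant ratio was
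known even for $r=2$. We give a deterministic truthful polynomial-time mechanism with
approximation ratio $3$, for every graph and every $r$. The guarantee holds for
additive costs and, more generally, for monotone submodular costs given by value
queries. The mechanism builds on the Hybrid Mechanism that Christodoulou, Koutsoupias
and Kov\'acs designed for scheduling: each player minimizes her own cost plus a
surrogate for the cost of the others. We also show that threshold mechanisms, the
basis of the earlier bounds, have ratio at least $\sqrt r$, and that for hypergraphs
of rank $3$ no truthful polynomial-time mechanism has even an exponential ratio,
unless $NP=RP$.
\end{abstract}

\section{Introduction}

A basic question of algorithmic mechanism design~\cite{NR01} is whether good
approximation algorithms survive when their input comes from selfish participants. A
\emph{truthful} mechanism pairs an algorithm with payments under which no participant
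gains by misreporting. If the objective is the total cost, the Vickrey-Clarke-Groves
(VCG) mechanism is truthful and optimal. However, it needs an exact optimum, and it
generally stops being truthful when the optimum is replaced by an approximation.

For players with many private parameters, the standard remedy is to optimize exactly
over a restricted range of outcomes, or of distributions over outcomes. This works
well for many packing problems~\cite{LS11}, but it fails for covering problems. Any
minimal cover may be the only solution of cost zero. A range with bounded
approximation ratio must therefore contain all minimal covers, and optimizing over it
is as hard as the original problem~\cite{DR14,NR07}.

The simplest problem in which this difficulty appears is \emph{multidimensional vertex
cover}, studied by Minooei and Swamy~\cite{MS12}. Each of $n$ players owns an
independent set of a public graph $G=(V,E)$ and privately knows the costs of her
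vertices. Minooei and Swamy showed that natural LP-rounding and primal-dual algorithms
cannot be made truthful, even with two vertices per player. They then gave a truthful
mechanism with ratio $O(r^2\log|V|)$ for players with at most $r$ vertices. To our
knowledge this bound has not been improved. It has remained open whether a truthful
polynomial-time mechanism can have a constant ratio, even for $r=2$ and even with
randomization.

The single-dimensional case $r=1$, in contrast, is well understood. Several of the
classical $2$-approximation algorithms are monotone and hence truthful
(see~\cite{MS12,EGG07}). The factor $2$ is optimal for polynomial-time algorithms
under the Unique Games Conjecture~\cite{KR08}, and a recent preprint proves this
assuming only $P\neq NP$~\cite{OAI26}.

\subsection{Summary of Results}

We show that a constant ratio is achievable, deterministically and in every dimension.
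Number the players $1,\dots,n$ in an arbitrary fixed way. Let $V_i$ be the set owned by
player $i$, let $c_i$ be her cost function, and let $c(U)=\sum_j c_j(U\cap V_j)$. For
$0\le i\le n$, the \emph{cut} $E_i$ is the set of edges between the first $i$ players
and the remaining ones. Our mechanism treats player $i$ according to the two cuts next
to her.

\begin{definition}[Two-Cut Mechanism]\label{def:mech}
For $S\subseteq V_i$, let
\begin{align*}
 g_i^-(S)&=\min\{c(U)\,:\,U\subseteq V\sm V_i,\ S\cup U \text{ covers } E_{i-1}\},\\
 g_i^+(S)&=\min\{c(U)\,:\,U\subseteq V\sm V_i,\ S\cup U \text{ covers } E_{i}\},
\end{align*}
and $g_i=g_i^-+g_i^+$. From each player $i$ the mechanism buys the largest set
\begin{equation}\label{eq:mech}
 S_i\in\argmin_{S\subseteq V_i}\,\{c_i(S)+g_i(S)\},
\end{equation}
and it pays her $g_i(\emptyset)-g_i(S_i)$.
\end{definition}

We will see that the largest minimizer is unique. The sets $U$ only determine prices;
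the output is $S_1\cup\dots\cup S_n$.

\begin{theorem}\label{thm:main}
For multidimensional vertex cover with monotone submodular costs, the Two-Cut
Mechanism is truthful and individually rational, runs in polynomial time with value
queries, and always buys a vertex cover of cost at most $3$ times the optimum. For
additive costs it can be implemented with $O(n)$ minimum cut computations.
\end{theorem}

\subparagraph{Relation to the Hybrid Mechanism.}
The form of~\eqref{eq:mech} is taken from the Hybrid Mechanism of Christodoulou,
Koutsoupias and Kov\'acs~\cite{CKK21}. Their mechanism schedules tasks on a star. The
multidimensional root receives a set that minimizes her own cost plus a function $g$
of the bids of the leaves. Their key observation is that $g$ can be a surrogate for
the cost of the other players, which frees the mechanism from the VCG form. They
handle general graphs by splitting the tasks into stars and running the mechanism
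separately on each star.

For vertex cover we let \emph{every} player act as a root, with her own surrogate,
chosen so that~\eqref{eq:mech} is tractable. Separate runs on pieces of the graph are
no longer truthful, because a vertex lies in several pieces but is supplied only once.
We therefore add the surrogates of the pieces instead of combining their outcomes.
Truthfulness is then immediate, and the work lies in two other statements. The first
is that the $n$ separate choices form a cover (Lemma~\ref{lem:cover}). The second is
that their total cost is small, although one edge may belong to all $n-1$ nontrivial
cuts (Lemma~\ref{lem:telescope}).

\subparagraph{Lower bounds.}
The results of~\cite{MS12} are built from threshold mechanisms, which offer a separate
price for each vertex. We show that these have ratio at least $\sqrt r$, already on
stars (Theorem~\ref{thm:threshold}). Prices for bundles are thus necessary for
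Theorem~\ref{thm:main}. We also show that the factor $3$ is exact for our mechanism.

\subparagraph{Hypergraphs.}
Theorem~\ref{thm:main} does not extend to all covering problems. With hyperedges of
size $3$ and two players, neither of whom is indispensable, no truthful polynomial-time
mechanism has even an exponential ratio, unless $NP=RP$ (Theorem~\ref{thm:hyper}).

\medskip
We do not determine the best constant for graphs, which under the hardness results
above lies between $2$ and $3$. We work in the basic model of~\cite{MS12}, in which
each vertex has one owner. Their bounds also hold when several players may offer the
same vertex, and we leave open whether a constant ratio is possible in that variant.

\subsection{Related Work}

The closest work is that of Minooei and Swamy~\cite{MS12}, who consider additive
costs. They obtain their general bound by decomposing an instance into
$O(r^2\log|V|)$ single-dimensional instances. For proper minor-closed classes of
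graphs they obtain ratio $O(r\log|V|)$, and $O(\log|V|)$ if in addition no two
neighbors of a vertex have the same owner. Theorem~\ref{thm:main} replaces all three
bounds by $3$. The idea of reducing the problem to tractable subgraphs is already
present in their work. The same paper gives a truthful-in-expectation
$2$-approximation for multidimensional facility location.

\subsubsection{Further Related Work}

\noindent\textbf{Vertex cover.}
Giving each vertex two copies to obtain a bipartite instance goes back to Nemhauser
and Trotter~\cite{NT75}, and our minimum cut formulation is a variant of this
construction. Without incentives, vertex cover with submodular costs has a
$2$-approximation~\cite{IN09,GKTW09}. Our proofs use uncrossing arguments of the kind
that underlie the comparative statics of Topkis~\cite{Top78}.

\noindent\textbf{Truthful covering and scheduling.}
Much of the work on vertex cover auctions concerns single-dimensional players and the
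size of the payments~\cite{EGG07,KSM10}. Payment minimization for covering problems in
a Bayesian model was studied in~\cite{MS13}. For makespan scheduling on $n$ unrelated
machines, the optimal truthful ratio is now known to be $n$ for deterministic
mechanisms~\cite{CKK23} and linear in $n$ for randomized
ones~\cite{ACKKS26,Li26,WXZ26}. Those lower bounds hold regardless of running time,
whereas in our problem the only obstacle is computation.

\section{Preliminaries}

\noindent\textbf{Vertex cover.}
We are given a graph $G=(V,E)$ and a partition of $V$ into independent sets
$V_1,\dots,V_n$. Independence says that no player is indispensable, which is the
\emph{monopoly-free} assumption of~\cite{MS12}. We write $V_{<i}=\bigcup_{j<i}V_j$, and
similarly $V_{\le i}$, $V_{>i}$ and $V_{\ge i}$. The set of vertices with a neighbor in
$D$ is denoted by $\Gamma(D)$.

The cost function $c_i:2^{V_i}\to\mathbb R_{\ge0}$ satisfies $c_i(\emptyset)=0$, is
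\emph{monotone} (nondecreasing under inclusion), and is \emph{submodular}, that is,
$c_i(A\cup B)+c_i(A\cap B)\le c_i(A)+c_i(B)$. Additive costs are a special case. The
total cost $c(U)=\sum_j c_j(U\cap V_j)$ is also monotone and submodular, and $OPT$ is
its minimum over all vertex covers.

\noindent\textbf{Mechanism design setting.}
The graph and the partition are public, and $c_i$ is private. A mechanism receives a
reported cost function from each player, buys a vertex cover, and pays the players.
The utility of a player is her payment minus her true cost for the vertices she
supplies. The mechanism is \emph{truthful} if the true report maximizes this utility
whatever the others report. It is \emph{individually rational} if the true report
always gives nonnegative utility. It has \emph{approximation ratio} $\alpha$ if the
cover always costs at most $\alpha\cdot OPT$. Randomized mechanisms appear only in
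Section~\ref{sec:hyper}, where utilities and costs are taken in expectation.

\noindent\textbf{Submodular functions.}
The minimizers of a submodular function $\Phi:2^V\to\mathbb R$ are closed under
intersection, so there is a unique smallest one. A minimizer can be found with a
number of evaluations of $\Phi$ and arithmetic operations polynomial in
$|V|$~\cite{IFF01,Sch00}. This remains true if some elements are forced into or out of
the set. In particular, the smallest minimizer can be computed: it consists of the
elements whose exclusion raises the minimum.

We write $c(X\mid Z)=c(X\cup Z)-c(Z)$ and collect three elementary facts.

\begin{lemma}\label{lem:facts}
\begin{itemize}
\item[(a)] For every $W\subseteq V$, the function $D\mapsto c(W\sm D)$ is submodular.
\item[(b)] If $\Lambda(D)=\bigcup_{v\in D}\Lambda_v$ for fixed sets
$\Lambda_v\subseteq V$, then $D\mapsto c(\Lambda(D))$ is monotone and submodular.
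\item[(c)] Let $W$ be a union of some of the sets $V_j$, and let $X\subseteq W$. If
$Z$ and $Z'$ are disjoint from $X$ and $Z\cap W\subseteq Z'$, then
$c(X\mid Z)\ge c(X\mid Z')$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) holds because complementation exchanges unions and intersections. Part (b)
follows from $\Lambda(A\cup B)=\Lambda(A)\cup\Lambda(B)$ and
$\Lambda(A\cap B)\subseteq\Lambda(A)\cap\Lambda(B)$, since $c$ is monotone and
submodular. For (c), we have $c(X\mid Z)=c(X\mid Z\cap W)$ because $c$ is a sum over
players, and $c(X\mid Z\cap W)\ge c(X\mid Z')$ by submodularity.
\end{proof}

\section{Vertex Cover}

In this section we prove Theorem~\ref{thm:main}. We first show that the mechanism is
truthful and efficient, then that its output is a cheap cover, and we finish with
lower bounds. Definition~\ref{def:mech} does not change when the order of the players
is reversed, except that $g_i^-$ and $g_i^+$ swap roles. We use this symmetry twice.

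\subsection{Cuts and the Two-Cut Mechanism}

Each cut $E_i$ is a bipartite graph, so VCG can be run on it efficiently. Every edge
lies in some cut, and it is tempting to buy the union of the VCG outcomes. The next
example shows why we do not.

\begin{example}
Player 1 owns $a$, player 2 owns $u$ and $v$, and player 3 owns $b$. The edges are
$au$, $av$ and $ub$, costs are additive, and $a$ and $b$ cost $1$. On $E_1$, VCG buys
$\{u,v\}$ if their total cost is below $1$, and it buys $a$ if the total is above $1$.
On $E_2$ it buys $u$ if $u$ costs less than $1$. So the union rule buys $\{u,v\}$ from
player 2 when her costs are $(0.1,0.5)$, and only $\{u\}$ when they are $(0.9,0.4)$.
For truthfulness, the extra payment for $v$ would have to be at least $0.5$ and at
most $0.4$.
\end{example}

Adding the two surrogates avoids this problem.

\begin{lemma}\label{lem:truthful}
The Two-Cut Mechanism is truthful and individually rational, and its payments are
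nonnegative.
\end{lemma}
\begin{proof}
The function $g_i$ is finite because $V_i$ is independent, and it does not depend on
the report of player $i$. If her report leads to the set $S$, her utility is
$g_i(\emptyset)-\bigl(c_i(S)+g_i(S)\bigr)$. By~\eqref{eq:mech}, the true report
maximizes this expression over all $S\subseteq V_i$, and $S=\emptyset$ gives $0$.
Payments are nonnegative because $g_i^-$ and $g_i^+$ are nonincreasing in $S$.
\end{proof}

For the rest of the analysis it is convenient to work with the vertices that are
\emph{not} bought. Suppose that $B\subseteq V_i$ and $D\subseteq V_{<i}$ are the
unbought vertices on the lower side of the cut $E_i$. The cheapest way to complete a
cover of $E_i$ is to buy exactly their neighbors in $V_{>i}$. Hence
\begin{equation}\label{eq:plus}
 g_i^+(V_i\sm B)=\min_{D\subseteq V_{<i}}
 \bigl\{c(V_{<i}\sm D)+c(\Gamma(B\cup D)\cap V_{>i})\bigr\},
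\end{equation}
and in the same way
\begin{equation}\label{eq:minus}
 g_i^-(V_i\sm B)=\min_{D\subseteq V_{>i}}
 \bigl\{c(V_{>i}\sm D)+c(\Gamma(B\cup D)\cap V_{<i})\bigr\}.
\end{equation}
The two minimizations range over disjoint sets of vertices, so they can be merged. For
$D\subseteq V$ define
\[
 \Gamma_i(D)=\bigl(\Gamma(D\cap V_{\le i})\cap V_{>i}\bigr)\cup
             \bigl(\Gamma(D\cap V_{\ge i})\cap V_{<i}\bigr),
 \qquad
 \Phi_i(D)=c(V\sm D)+c(\Gamma_i(D)).
\]

\begin{lemma}\label{lem:phi}
The function $\Phi_i$ is submodular. If $D_i$ is its smallest minimizer, then
$S_i=V_i\sm D_i$ is the unique largest minimizer in~\eqref{eq:mech}. The sets $S_i$ and
the payments can be computed in polynomial time with value queries, and with $O(n)$
minimum cut computations if costs are additive.
\end{lemma}
\begin{proof}
Since $\Gamma_i(D)=\bigcup_{v\in D}\Gamma_i(\{v\})$, submodularity follows from
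Lemma~\ref{lem:facts}(a) and (b). As $c$ is a sum over players, \eqref{eq:plus} and
\eqref{eq:minus} give, for every $B\subseteq V_i$,
\begin{equation}\label{eq:merge}
 c_i(V_i\sm B)+g_i(V_i\sm B)=\min\{\Phi_i(D)\,:\,D\cap V_i=B\}.
\end{equation}
So the minimizers in~\eqref{eq:mech} are exactly the sets $V_i\sm D$ where $D$
minimizes $\Phi_i$, and $V_i\sm D_i$ contains all of them. The values $g_i(S_i)$ and
$g_i(\emptyset)$ are obtained from~\eqref{eq:merge} with $B=D_i\cap V_i$ and $B=V_i$.
All these computations are submodular minimizations.

For additive costs, take a source $s$, a sink $t$, and two nodes $v,v'$ for each
$v\in V$. Add arcs $(s,v)$ and $(v',t)$ of capacity $c(\{v\})$, and an arc $(v,w')$ of
infinite capacity for each $w\in\Gamma_i(\{v\})$. Among the cuts whose source side
meets $V$ in $D$, the smallest capacity is $\Phi_i(D)$. Thus the minimum cut with the
smallest source side gives $D_i$ and $g_i(S_i)$. One more minimum cut, with $V_i$ forced
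to the source side, gives $g_i(\emptyset)$.
\end{proof}

\subsection{Upper bound for general graphs}

Different players minimize different functions, so it is not obvious that every edge
gets covered. The reason it does is that, for $i<k$, the players up to $i$ and the
players from $k$ on are disjoint groups that face each other in both $E_i$ and
$E_{k-1}$.

\begin{lemma}\label{lem:cover}
The set $S_1\cup\dots\cup S_n$ is a vertex cover of $G$.
\end{lemma}
\begin{proof}
Suppose that an edge $uw$ is uncovered. Its endpoints have different owners, so by
Lemma~\ref{lem:phi} we may assume that $u\in V_i\cap D_i$ and $w\in V_k\cap D_k$ with
$i<k$. Let
\[
 L=D_i\cap V_{\le i},\qquad R=D_k\cap V_{\ge k},\qquad
 X=L\cap\Gamma(R),\qquad Y=R\cap\Gamma(L).
\]
Then $u\in X$ and $w\in Y$, so both sets are nonempty.

A vertex of $V_{\ge k}$ lies in $V_{>i}$. It therefore belongs to $\Gamma_i(D)$ if and
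only if it has a neighbor in $D\cap V_{\le i}$. Taking $D=D_i$ gives
\begin{equation}\label{eq:Y1}
 \Gamma_i(D_i)\cap V_{\ge k}\cap D_k=Y.
\end{equation}
Every vertex of $L$ with a neighbor in $Y$ belongs to $X$, so taking $D=D_i\sm X$ gives
\begin{equation}\label{eq:Y2}
 \Gamma_i(D_i\sm X)\subseteq\Gamma_i(D_i)\sm Y.
\end{equation}
Since $D_i$ is the smallest minimizer and $X\ne\emptyset$, we have
$\Phi_i(D_i\sm X)>\Phi_i(D_i)$. Therefore
\begin{align*}
 c(X\mid V\sm D_i)
 &> c(\Gamma_i(D_i))-c(\Gamma_i(D_i\sm X))\\
 &\ge c(Y\mid \Gamma_i(D_i)\sm Y)\\
 &\ge c(Y\mid V\sm D_k).
\end{align*}
The second inequality uses \eqref{eq:Y2}, the monotonicity of $c$, and
$Y\subseteq\Gamma_i(D_i)$. The third is Lemma~\ref{lem:facts}(c) with $W=V_{\ge k}$,
which applies because \eqref{eq:Y1} implies
$(\Gamma_i(D_i)\sm Y)\cap V_{\ge k}\subseteq V\sm D_k$.

Reversing the order of the players exchanges the roles of $(i,L,X)$ and $(k,R,Y)$. The
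same argument then gives $c(Y\mid V\sm D_k)>c(X\mid V\sm D_i)$, a contradiction.
\end{proof}

We turn to the cost. The optimal covers of the individual cuts may have total cost of
order $n\cdot OPT$. However, player $i$ is charged only for what she adds to her cut,
and the next lemma bounds these charges by the increments of a single potential.

\begin{lemma}\label{lem:telescope}
Let $C$ be a vertex cover of $G$. There are sets $A_i^+$ with
$C\cap V_i\subseteq A_i^+\subseteq V_i$ such that
\[
 \sum_{i=1}^n\bigl(c_i(A_i^+)+g_i^+(A_i^+)-g_i^+(V_i)\bigr)\le 2c(C).
\]
The same holds for the functions $g_i^-$, with suitable sets $A_i^-$.
\end{lemma}
\begin{proof}
By symmetry it suffices to treat $g_i^+$. Let $I=V\sm C$, and let
$\Gamma^+(D)=\bigcup_j\bigl(\Gamma(D\cap V_j)\cap V_{>j}\bigr)$ be the set of neighbors
of $D$ along edges that lead to a later player. For $0\le i\le n$ define
\[
 \varphi_i=\min_{D\subseteq I\cap V_{\le i}}
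 \bigl\{c(V_{\le i}\sm D)+c(\Gamma^+(D))\bigr\}.
\]
Clearly $\varphi_0=0$. Since $I$ is independent, $\Gamma^+(I)\subseteq C$, and the
choice $D=I$ gives $\varphi_n\le 2c(C)$. It is therefore enough to find, for each $i$,
a set $A_i^+$ as in the statement with
\begin{equation}\label{eq:step}
 c_i(A_i^+)+g_i^+(A_i^+)-g_i^+(V_i)\le\varphi_i-\varphi_{i-1}.
\end{equation}

Fix $i$ and write
\[
 \kappa(D)=c(V_{<i}\sm D),\qquad
 \rho(D)=c(\Gamma(D)\cap V_{>i}),\qquad
 \sigma(D)=c(\Gamma^+(D)\cap V_{\le i}).
\]
By Lemma~\ref{lem:facts}, $\kappa$ and $\rho$ are submodular and $\sigma$ is monotone.
For $B\subseteq V_i$ and $D\subseteq V_{<i}$, splitting $\Gamma^+(B\cup D)$ into its
parts in $V_{>i}$ and $V_{\le i}$ gives
\begin{equation}\label{eq:split}
 c(\Gamma^+(B\cup D))=\rho(B\cup D)+\sigma(D).
\end{equation}
Let $B\cup P$ attain $\varphi_i$, where $B\subseteq I\cap V_i$ and
$P\subseteq I\cap V_{<i}$. Set $A_i^+=V_i\sm B$, which contains $C\cap V_i$. Let
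$Q\subseteq V_{<i}$ attain the minimum in~\eqref{eq:plus} for $g_i^+(V_i)$. Then
\begin{align*}
 \varphi_i&=c_i(A_i^+)+\kappa(P)+\rho(B\cup P)+\sigma(P),\\
 g_i^+(V_i)&=\kappa(Q)+\rho(Q).
\end{align*}
The set $P\cup Q$ is a candidate in~\eqref{eq:plus} for $g_i^+(A_i^+)$. The set
$P\cap Q\subseteq I\cap V_{<i}$ is a candidate for $\varphi_{i-1}$.
Using~\eqref{eq:split} for the latter, we get
\begin{align*}
 g_i^+(A_i^+)+\varphi_{i-1}
 &\le \kappa(P\cup Q)+\rho(B\cup P\cup Q)
      +\kappa(P\cap Q)+\rho(P\cap Q)+\sigma(P\cap Q)\\
 &\le \kappa(P)+\kappa(Q)+\rho(B\cup P)+\rho(Q)+\sigma(P)\\
 &= \varphi_i-c_i(A_i^+)+g_i^+(V_i).
\end{align*}
The second inequality uses the submodularity of $\kappa$ on $P$ and $Q$, the
submodularity of $\rho$ on $B\cup P$ and $Q$ (whose intersection is $P\cap Q$), and the
monotonicity of $\sigma$. This proves~\eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
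By Lemmas~\ref{lem:truthful}, \ref{lem:phi} and~\ref{lem:cover}, only the approximation
ratio remains. Let $C$ be an optimal cover, and take the sets $A_i^+$ and $A_i^-$ of
Lemma~\ref{lem:telescope}. For every player $i$,
\begin{align*}
 c_i(S_i)+g_i(V_i)
 &\le c_i(S_i)+g_i(S_i)\\
 &\le c_i(A_i^+\cup A_i^-)+g_i(A_i^+\cup A_i^-)\\
 &\le c_i(A_i^+)+c_i(A_i^-)-c_i(C\cap V_i)+g_i^+(A_i^+)+g_i^-(A_i^-).
\end{align*}
The first inequality holds because $g_i$ is nonincreasing, and the second
by~\eqref{eq:mech}. The third uses that $c_i$ is submodular and monotone, that
$C\cap V_i\subseteq A_i^+\cap A_i^-$, and that $g_i^+$ and $g_i^-$ are nonincreasing.
Subtract $g_i(V_i)=g_i^+(V_i)+g_i^-(V_i)$ from both sides and sum over $i$. By
Lemma~\ref{lem:telescope},
\[
 \sum_{i=1}^n c_i(S_i)\le 2c(C)+2c(C)-c(C)=3\,OPT.\qedhere
\]
\end{proof}

\subsection{Lower Bounds for Vertex Cover}

The analysis above cannot be improved.

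\begin{proposition}
The Two-Cut Mechanism has approximation ratio exactly $3$.
\end{proposition}
\begin{proof}
Take the path $v_1v_2v_3$, where player $i$ owns $v_i$ and every vertex costs $1$. Then
$g_1(\emptyset)=g_3(\emptyset)=1$ and $g_2(\emptyset)=2$, while $g_i(\{v_i\})=0$ for
every $i$. The mechanism buys all three vertices, and $OPT=1$.
\end{proof}

Next we show that the earlier approach cannot give a ratio independent of the
dimension. Let costs be additive. A \emph{threshold mechanism}~\cite{MS12} computes for
each $v\in V_i$ a threshold $t_v$ that does not depend on the report of player $i$. It
buys $v$ if the cost of $v$ is below $t_v$, and it does not buy $v$ if the cost is above
$t_v$. The following argument adapts the lower bound of~\cite{CKK21} for local
scheduling mechanisms.

\begin{theorem}\label{thm:threshold}
On a star in which one player owns the center and another owns the $r$ leaves, every
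threshold mechanism has approximation ratio at least $\sqrt r$.
\end{theorem}
\begin{proof}
Let the center cost $1$. This fixes the thresholds of all leaves. Suppose first that
some leaf has threshold $t<1/\sqrt r$. Give it a positive cost in $(t,1/\sqrt r)$, and
give the other leaves cost $0$. This leaf is not bought, so the center is, while
$OPT<1/\sqrt r$.

Otherwise all thresholds are at least $1/\sqrt r$. Give every leaf cost
$(1-\epsilon)/\sqrt r$. Then all leaves are bought, at total cost $(1-\epsilon)\sqrt r$,
while $OPT\le1$. Letting $\epsilon$ tend to $0$ completes the proof.
\end{proof}

\section{Hypergraphs}\label{sec:hyper}

We finally consider hypergraphs, where a cover must meet every hyperedge. Costs are
additive, and an instance is monopoly-free if no hyperedge is contained in the set of
a single player. For hyperedges of size $3$, LP rounding gives a $3$-approximation when
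incentives are ignored. Truthfulness changes this completely. The proof uses inputs of
optimal cost zero, as in the arguments against VCG-based mechanisms
in~\cite{NR07,DR14}, but it applies to all truthful mechanisms.

\begin{theorem}\label{thm:hyper}
Consider monopoly-free instances with two players and hyperedges of size $3$, and let
$q$ be any polynomial. Unless $P=NP$, no deterministic truthful polynomial-time
mechanism has approximation ratio $2^{q(|V|)}$. Unless $NP=RP$, the same holds for
randomized mechanisms that are truthful in expectation.
\end{theorem}
\begin{proof}
We use such a mechanism to find a minimum vertex cover of an arbitrary graph $H$ with
$h$ vertices. Player 1 owns the vertices of $H$, and player 2 owns one new vertex $b$,
of cost $1$. Each edge $uv$ of $H$ gives a hyperedge $\{u,v,b\}$. This instance is
monopoly-free. Let $\alpha=2^{\lceil q(h+1)\rceil}$ and $\epsilon=1/(2\alpha h^2)$, a
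number with polynomially many bits. Run the mechanism with cost $\epsilon$ on every
vertex of $H$. Let $A$ be the set bought from player 1 and $p$ her expected payment.

Let $C$ be a minimum vertex cover of $H$. For the analysis only, consider a second type
of player 1, with cost $0$ on $C$ and cost $\delta>0$ on her other vertices. Let $p'$ be
her expected payment for this report. The optimum is now $0$, so with probability $1$
the mechanism buys a subset of $C$. Neither type gains by reporting the other, and so
\[
 p-\epsilon\,\mathbb E|A|\ \ge\ p'-\epsilon|C|
 \qquad\text{and}\qquad
 p'\ \ge\ p-\delta h .
\]
Adding these inequalities gives $\mathbb E|A|\le|C|+\delta h/\epsilon$. Since $A$ does
not depend on $\delta$, we conclude that $\mathbb E|A|\le|C|$.

In the first instance $OPT\le\epsilon h$, so $b$ is bought with probability at most
$\alpha\epsilon h=1/(2h)$. Output $A$ if $b$ is not bought, and all vertices of $H$
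otherwise. The output is always a vertex cover of $H$, and its expected size is at most
$|C|+1/2$. It is therefore a minimum cover with probability at least $1/2$, and with
certainty if the mechanism is deterministic.
\end{proof}

Without the vertex $b$, the same proof shows that Theorem~\ref{thm:main} fails if a
player may own both ends of an edge, even when individual rationality is not required.
In the construction above, player 1 owns two vertices of each hyperedge. We do not know
whether a constant ratio is possible for rank $3$ when the vertices of every hyperedge
have three different owners.

\end{document}
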